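\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof of the 8-flow theorem for\\ 3-edge-connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchet conjectured in 1983 that flow-admissible signed graphs have nowhere-zero 6-flows. DeVos, Nurse, and \v S\'amal proved that the 3-edge-connected ones have nowhere-zero 8-flows. We give a short proof of their theorem whose only outside ingredient is the description of the perfect matching polytope. We construct a $\Z_6$-flow with at most one zero, and remove this zero while lifting the flow to the integers.
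\end{abstract}

\section{Introduction}

Tutte observed that colourings of a plane graph correspond to nowhere-zero flows in its dual. In 1954 he conjectured that all bridgeless graphs have nowhere-zero 5-flows \cite{Tutte}, and Seymour proved this with 6 in place of 5 \cite{Seymour}. On a non-orientable surface the same duality produces flows in signed graphs, which led Bouchet to the following conjecture \cite{Bouchet}.

\begin{conjecture}[Bouchet]
If a signed graph is flow-admissible, then it admits a nowhere-zero 6-flow.
\end{conjecture}

Bouchet's own bound was 216. More recent bounds are 11, by DeVos, Li, Lu, Luo, Zhang, and Zhang \cite{DLLZZ}; 9, by Han, Li, Luo, and Zhou \cite{HLLZ}; and 8, by Echeverr\'ia and Henderschedt \cite{EH}. The last of these builds on the following theorem, of which we give a new proof.

\begin{theorem}[DeVos, Nurse, and \v S\'amal \cite{DNS}]\label{thm:main}
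If a 3-edge-connected signed graph is flow-admissible, then it admits a nowhere-zero 8-flow.
\end{theorem}

The original proof extends \cite{DNS5}. It reduces to cubic graphs, and then selects a list of cycles by a long case analysis, much of which serves to meet a parity condition. The method of \cite{EH} gives a three-page proof \cite[Appendix A]{EH}. That method uses Tutte's factor theorem to lift a $\Z_6$-flow to values in $\{\pm1,\dots,\pm7\}$. The $\Z_6$-flow must be nowhere-zero and must be odd on an even number of negative edges. Its existence is a substantial theorem \cite[Theorem 1.3]{DLLZZ}, which is quoted in \cite{EH}.

Our proof needs neither that theorem nor any other result on nowhere-zero flows. The new idea is to let the $\Z_6$-flow vanish on one edge, which makes the parity condition trivial to meet. We then write a small real flow, nonzero on this edge, as a convex combination of integer lifts. One of these lifts must give the edge the value $\pm6$.

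Several ingredients come from earlier work. Covering a spanning tree by a $\Z_3$-flow and the other edges by a $\Z_2$-flow goes back to Seymour \cite{Seymour} and to Jaeger, Linial, Payan, and Tarsi \cite{JLPT}; see \cite{BMN} for signed graphs. Related inductions that delete paths or ears appear in \cite{DMN,DMPRS}. Nurse \cite{Nurse} lifted $\Z_6$-flows by means of perfect matchings, and a polyhedral view of lifting is taken in \cite{HLLZ}. The case $z=0$ of our Lemma~\ref{lem:lift} is essentially the lifting idea of \cite{EH}.

\medskip

Graphs are finite, with loops and parallel edges permitted. In a \emph{signed graph} each edge is \emph{positive} or \emph{negative}. An \emph{orientation} directs each of the two ends of an edge toward or away from its vertex, so that a positive edge has one end of each kind and a negative edge has two of the same kind. Let $f$ map the edges to an abelian group. Its \emph{boundary} $\partial f(v)$ is the sum of $f$ over the ends directed away from $v$, minus the sum over the ends directed toward $v$. Thus
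\begin{equation}\label{eq:sum}
\sum_{v}\partial f(v)=2\sum_{e\text{ negative}}\pm f(e),
\end{equation}
with signs given by the orientation. We call $f$ a \emph{flow} if $\partial f=0$, and a \emph{$k$-flow} if moreover $f$ is integer-valued and $|f|<k$. We write $\supp(f)$ for the spanning subgraph formed by the edges where $f\ne0$, and $f$ is \emph{nowhere-zero} if this is the whole graph. A signed graph with a nowhere-zero integer flow is \emph{flow-admissible}.

We freely \emph{reverse} an edge (reverse both its ends and negate its value) and \emph{switch} at a vertex (reverse all ends there, updating the signs of the edges). Both operations preserve flows. A cycle is \emph{negative} if it has an odd number of negative edges. A signed graph is \emph{balanced} if it has no negative cycle, or equivalently if switching can make all its edges positive. We say $G$ is \emph{2-unbalanced} if $G$ and all the graphs $G-e$ are unbalanced. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. A one-vertex graph counts as $k$-edge-connected for all $k$.

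\medskip

In Section~\ref{sec:ears} we remove ears to obtain $\Z_3$-valued functions with well-connected support. Section~\ref{sec:Z3} uses these to form our $\Z_3$-flow, and Section~\ref{sec:lift} treats the lifting. The two are combined in Section~\ref{sec:main}.

\section{Removing ears}\label{sec:ears}

The aim of this section is Lemma~\ref{lem:connect}. We begin with two standard facts.

\begin{observation}\label{obs:boundary}
If $G$ is connected and unbalanced, and $A$ is $\Z_3$ or $\R$, then every $b:V(G)\to A$ is the boundary of a function $E(G)\to A$.
\end{observation}

\begin{proof}
Switch so that a spanning tree $T$ is positive. Some other edge is negative, and we give it a value whose boundary has the same sum as $b$. What remains of $b$ sums to zero, so it is the boundary of a function on $T$.
\end{proof}

Let $e$ be an edge of a 2-edge-connected graph $G$. The \emph{necklace} of $e$ is the set $R$ consisting of $e$ and the cut-edges of $G-e$. The \emph{beads} of $e$ are the components of $G-R$. They are the maximal 2-edge-connected subgraphs of $G-e$, and contracting them turns $G$ into a cycle with edge set $R$.

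\begin{observation}\label{obs:necklace}
For every edge $g\notin R$, some cycle of $G-g$ contains $R$. If $G$ is unbalanced and all beads are balanced, this cycle is negative.
\end{observation}

\begin{proof}
The cycle exists because each bead stays connected when $g$ is deleted. For the second statement, switch so that all edges in beads are positive. Every cycle lies in a bead or contains $R$, so $R$ has an odd number of negative edges.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $G$ be a 2-edge-connected oriented signed graph, and let $S\subseteq V(G)$ be a nonempty set with $d(Y)\ge3$ for every nonempty $Y\subseteq V(G)\setminus S$. Let $b:V(G)\to\Z_3$. Suppose that $G$ is unbalanced, or that all edges are positive and $\sum_v b(v)=0$. Then there is $\phi:E(G)\to\Z_3$ such that $\partial\phi=b$ and every component of $\supp(\phi)$ meets $S$.
\end{lemma}

\begin{proof}
In the second case, add a negative loop. By \eqref{eq:sum}, any function with boundary $b$ vanishes on it. So we may assume $G$ is unbalanced, and we use induction on $|E(G)|$. By Observation~\ref{obs:boundary} we may assume $S\ne V(G)$.

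Call an edge \emph{exposed} if it has an end in $S$. Every bead of every edge meets $S$, since it either spans $G$ or has just two edges leaving it. So a bead is either an edgeless vertex of $S$, or contains an exposed edge. As $S\neq V(G)$, the beads of an edge cannot all be of the first kind.

Some exposed edge has an unbalanced bead. Indeed, take any exposed edge, and an exposed edge $g$ in one of its beads. If these beads are all balanced, then $G-g$ has a negative cycle by Observation~\ref{obs:necklace}, and this cycle lies in a bead of $g$.

Choose an exposed edge $e$ and an unbalanced bead $H$ of $e$ with $|E(H)|$ maximum. Suppose another bead of $e$ contains an exposed edge $g$. Let $C$ be a cycle of $G-g$ containing the necklace of $e$. Then $H\cup C$ is 2-edge-connected, so it lies in a bead of $g$, contrary to the choice of $H$. Hence all other beads of $e$ are edgeless vertices of $S$. In other words, $G$ is obtained from $H$ by adding an ear
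\[ v_0,e_1,v_1,\dots,e_k,v_k \]
that contains $e$, where $v_0,v_k\in V(H)$ (possibly equal) and $v_1,\dots,v_{k-1}\in S$.

Set $\phi(e_1)=t$. The equations $\partial\phi(v_i)=b(v_i)$ for $0<i<k$ determine $\phi$ on the ear, and $\phi(e_k)$ is $\pm t$ plus a constant. So we may choose $t\in\Z_3$ with both $\phi(e_1)$ and $\phi(e_k)$ nonzero. Now each of $v_0,v_k$ is in $S$ or is joined to $S$ by a nonzero edge; for $k=1$ this holds because $e$ is exposed.

Let $S'=(S\cap V(H))\cup\{v_0,v_k\}$. Vertices of $H$ outside $S'$ have all their edges in $H$, so the cut hypothesis holds for $H$ and $S'$. We finish by applying induction to $H$ and $S'$, with $b$ reduced by the boundary of the values on the ear.
\end{proof}

\section{Forming a $\Z_3$-flow}\label{sec:Z3}

Call a cut $\delta(X)$ \emph{critical} if $d(X)=3$ and both $G[X]$ and $G-X$ are unbalanced. These are the only cuts that will constrain the lifting. The next lemma provides our $\Z_3$-flow, together with a subgraph that avoids them.

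\begin{lemma}\label{lem:Z3}
Let $G$ be a 3-edge-connected, 2-unbalanced oriented signed graph. Then $G$ has a $\Z_3$-flow $\phi$ and an unbalanced subgraph $K$ such that
\begin{enumerate}[(i)]
\item $\supp(\phi)$ is connected,
\item no edge of $K$ is in a critical cut, and
\item $K-g$ is connected and unbalanced for every $g\in E(K)$ with $\phi(g)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the fact that both sides of a 3-edge-cut of $G$ induce 2-edge-connected graphs. Indeed, if a side splits into nonempty sets $A,B$ joined by at most one edge, then $d(A)+d(B)\le5$, which is impossible.

If there is no critical cut, let $K=G$. Otherwise choose a minimal set $X$ with $\delta(X)$ critical, and let $K=G[X]$. To prove (ii), suppose a critical cut $\delta(Y)$ contains an edge of $K$. By minimality, neither $Y$ nor its complement is contained in $X$. So $\delta(Y)$ splits both $X$ and $V(G)\setminus X$. It therefore has at least two edges in each of $G[X]$ and $G-X$, contrary to $d(Y)=3$.

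Since $K$ is 2-edge-connected, $K-g$ is always connected. If $K$ is 2-unbalanced, we are done by applying Lemma~\ref{lem:connect} to $G$, with $b=0$ and $S$ a single vertex. So assume that $K-e$ is balanced for some edge $e$. In particular $K\neq G$. Let $R$ be the necklace of $e$ in $K$; its beads are balanced. By Observation~\ref{obs:necklace}, $K-g$ is unbalanced for all $g\in E(K)\setminus R$. It thus suffices to find a flow with connected support that is nonzero on $R$.

We will set $\phi=1$ on a set $D\supseteq R$. We then extend $\phi$ to a flow by applying Lemma~\ref{lem:connect} to each component of $G-D$, with $S$ the set of its vertices incident with $D$. The cut hypothesis is inherited from $G$, and every component of $\supp(\phi)$ will contain an edge of $D$.

\medskip
\noindent Case 1: $|R|=1$.
\medskip

Take $D=\{e\}$. The graph $G-e$ is 2-edge-connected and unbalanced, so Lemma~\ref{lem:connect} applies, and $\supp(\phi)$ is connected.

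\medskip
\noindent Case 2: $|R|\ge2$.
\medskip

Each bead meets exactly two edges of $R$, and hence at least one edge of $\delta(X)$. So $|R|\le3$. Let $U$ be the set of vertices in those beads that meet exactly one edge of $\delta(X)$. Then $U$ consists of one bead if $|R|=2$, and of all three if $|R|=3$. Either way $d(U)=3$, so $G-U$ is 2-edge-connected. It is unbalanced because it contains $G-X$. Take $D=R\cup\delta(U)$. The components of $G-D$ are $G-U$ and the beads in $U$.

Switch so that all edges in beads are positive. Then $R$ has an odd number of negative edges. If $|R|=3$, we may make all three negative, by switching at all vertices of one bead if necessary. We can now reverse edges so that, at every vertex of $U$, all ends of edges in $D$ are directed away.

Each bead in $U$ meets three edges of $D$, which contribute $1+1+1=0$ to its total boundary. So Lemma~\ref{lem:connect} applies to every component of $G-D$. Within a bead in $U$, each component of the support has total boundary zero, so it meets all three of these edges or none. Hence $D$ lies in a single component of $\supp(\phi)$, and $\supp(\phi)$ is connected.
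\end{proof}

\section{Lifting a $\Z_6$-flow}\label{sec:lift}

We require the following special case of a classical theorem of Edmonds and Johnson \cite{EJ}; see also \cite[Chapter 36]{Schrijver}. The appendix recalls how it follows from the perfect matching polytope theorem.

\begin{theorem}[\cite{EJ}]\label{thm:EJ}
Let $G$ be an oriented signed graph, and let $c:E(G)\to\Z$ and $x:E(G)\to\R$ satisfy $0<x<c$. Suppose that $\partial x$ is integer-valued with even sum, and that
\[ \sum_{e\in\delta(U)}\min\{x(e),\,c(e)-x(e)\}\ge1 \]
for every nonempty $U\subsetneq V(G)$. Then $x$ is a convex combination of functions $y:E(G)\to\Z$ with $0\le y\le c$ and $\partial y=\partial x$.
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $G$ be a 3-edge-connected oriented signed graph. Let $\psi$ be a $\Z_6$-flow that is odd on an even number of negative edges, and let $z$ be a real flow that vanishes on all edges of critical cuts. Then for small $\eps>0$, the flow $\eps z$ is a convex combination of 8-flows congruent to $\psi$ modulo 6.
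\end{lemma}

\begin{proof}
Let $\ell(e)$ and $u(e)$ be the least and greatest integers in $[-7,7]$ congruent to $\psi(e)$:
\[
\begin{array}{c|rrrrrr}
\psi(e)&0&1&2&3&-2&-1\\ \hline
\ell(e)&-6&-5&-4&-3&-2&-7\\
u(e)&6&7&2&3&4&5
\end{array}
\]
We apply Theorem~\ref{thm:EJ} with $c=(u-\ell)/6$ and $x=(\eps z-\ell)/6$. For small $\eps$ we have $0<x<c$. The function $\partial x=-\partial\ell/6$ is integer-valued because $\psi$ is a flow. By \eqref{eq:sum} and the parity hypothesis, $\sum_v\partial\ell(v)$ is a multiple of 4, so $\sum_v\partial x(v)$ is even. The cut condition reads
\begin{equation}\label{eq:cut}
\sum_{e\in\delta(U)}\min\{\eps z(e)-\ell(e),\,u(e)-\eps z(e)\}\ge6 .
\end{equation}
At $\eps=0$ every term is at least 2, with equality only when $\psi(e)=\pm2$. So \eqref{eq:cut} is strict at $\eps=0$, and hence holds for small $\eps$, unless $d(U)=3$ and $\psi$ is $\pm2$ on all three edges.

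Consider such a cut. If it is critical, then $z$ vanishes on it and \eqref{eq:cut} holds. Otherwise we may assume $G[U]$ is balanced. Switch so that its edges are positive, and direct the three cut edges away from $U$; this does not change the sum in \eqref{eq:cut}. Now every flow sums to zero on $\delta(U)$. Thus $\psi$ is constant on $\delta(U)$, and for small $\eps$ the left side of \eqref{eq:cut} equals $6\mp\eps\sum_{e\in\delta(U)}z(e)=6$.

So $x$ is a convex combination of functions $y$ as in Theorem~\ref{thm:EJ}. Each $\ell+6y$ is an 8-flow congruent to $\psi$, and the same combination of these flows is $\ell+6x=\eps z$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be 3-edge-connected and flow-admissible. If $G$ is balanced, make all its edges positive and add two negative loops at one vertex. By \eqref{eq:sum}, any flow of the new graph restricts to a flow of $G$. If $G$ is unbalanced, then so is every $G-e$. Otherwise we could switch to make $e$ the only negative edge, and by \eqref{eq:sum} all integer flows would vanish on $e$. So we may assume $G$ is 2-unbalanced.

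Take $\phi$ and $K$ from Lemma~\ref{lem:Z3}. Choose a spanning tree $T$ of $\supp(\phi)$, and switch so that $T$ is positive. As $K$ is unbalanced, it has a negative edge $e$, and $e\notin E(T)$.

Any $\Z_2$-values on the edges outside $T$ extend to a $\Z_2$-flow, by summing fundamental cycles. Let $\tau$ be the $\Z_2$-flow that is 1 on all edges outside $T$ other than $e$, with $\tau(e)$ chosen so that $\supp(\tau)$ has an even number of negative edges. Let $\psi$ be the $\Z_6$-flow congruent to $\tau$ modulo 2 and to $\phi$ modulo 3. Then $\psi$ is odd on an even number of negative edges, and it is nonzero on every edge except possibly $e$.

If $\psi(e)\ne0$, then Lemma~\ref{lem:lift} with $z=0$ gives an 8-flow congruent to $\psi$, and this flow is nowhere-zero.

If $\psi(e)=0$, then $\phi(e)=0$, so $K-e$ is connected and unbalanced. By Observation~\ref{obs:boundary} there is a real flow $z$ with $z(e)=1$ that vanishes outside $K$, and hence on all critical cuts. By Lemma~\ref{lem:lift}, some positive multiple of $z$ is a convex combination of 8-flows congruent to $\psi$. At least one of them is nonzero on $e$. It is also nonzero on every other edge, because $\psi$ is.
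\end{proof}

\appendix
\section{Deriving Theorem~\ref{thm:EJ} from perfect matchings}

This reduction is standard and is included only for completeness. Edmonds' theorem \cite{Edmonds} concerns nonnegative edge weights on a graph $\Gamma$ of even order. It says that if the weights sum to 1 at each vertex, and to at least 1 on $\delta(A)$ for each set $A$ of odd size, then they form a convex combination of perfect matchings.

We may assume $G$ has an edge. Replacing each $e$ by $c(e)$ parallel copies of value $x(e)/c(e)$, we may also assume $c=1$. For an end $h$ of $e$, put $w_h=x(e)$ if $h$ is directed away from its vertex, and $w_h=1-x(e)$ otherwise. The sum $k_v$ of $w_h$ over the ends at $v$ is a positive integer: it is $\partial x(v)$ plus the number of ends directed toward $v$.

To form $\Gamma$, take $k_v$ clones of each vertex $v$. For each edge $e$ with ends $h,h'$, take a path $P_e$ from $h$ to $h'$, of length one if $e$ is negative and two if $e$ is positive. Give the edge of $P_e$ at $h$ weight $1-w_h$, and join $h$ to each clone of its vertex $v$ with weight $w_h/k_v$; likewise for $h'$. The weights sum to 1 at each vertex, and $|V(\Gamma)|\equiv\sum_v\partial x(v)\equiv0\pmod 2$.

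In a perfect matching, the ends matched to clones record a $0,1$-valued function $y$ with $\partial y=\partial x$, just as $w$ records $x$. So it suffices to check that $\delta(A)$ has weight at least 1 when $|A|$ is odd.

If $A$ separates two clones of $v$, then each end $h$ at $v$ contributes at least $w_h/k_v$, for a total of at least 1. Otherwise, let $U$ be the set of vertices whose clones lie in $A$. If $\emptyset\ne U\ne V(G)$, then each $e\in\delta(U)$ contributes at least $\min\{x(e),1-x(e)\}$, and the hypothesis applies. In the remaining case we may assume, by complementing $A$, that it contains no clones. Then $A$ contains exactly one or three vertices of some $P_e$, and the edges leaving these vertices have total weight 1.

\begin{thebibliography}{99}

\bibitem{Bouchet} A. Bouchet, Nowhere-zero integral flows on a bidirected graph, \emph{J. Combin. Theory Ser. B} 34 (1983), 279--292.

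\bibitem{BMN} A. Brewer Castano, J. McDonald, and K. Nurse, Group connectivity of 3-edge-connected signed graphs, arXiv:2306.04151.

\bibitem{DLLZZ} M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang, and Z. Zhang, Flows on flow-admissible signed graphs, \emph{J. Combin. Theory Ser. B} 149 (2021), 198--221.

\bibitem{DMN} M. DeVos, J. McDonald, and K. Nurse, Another proof of Seymour's 6-flow theorem, arXiv:2302.08625.

\bibitem{DMPRS} M. DeVos, J. McDonald, I. Pivotto, E. Rollov\'a, and R. \v S\'amal, 3-flows with large support, arXiv:1701.07386.

\bibitem{DNS5} M. DeVos, K. Nurse, and R. \v S\'amal, Nowhere-zero 8-flows in cyclically 5-edge-connected, flow-admissible signed graphs, arXiv:2309.00704.

\bibitem{DNS} M. DeVos, K. Nurse, and R. \v S\'amal, Nowhere-zero 8-flows in 3-edge-connected signed graphs, arXiv:2512.18923.

\bibitem{EH} H. Echeverr\'ia and O. Henderschedt, Every flow-admissible signed graph has a nowhere-zero 8-flow, arXiv:2612.06685.

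\bibitem{Edmonds} J. Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, \emph{J. Res. Nat. Bur. Standards Sect. B} 69 (1965), 125--130.

\bibitem{EJ} J. Edmonds and E. L. Johnson, Matching: a well-solved class of integer linear programs, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 89--92.

\bibitem{HLLZ} M. Han, J. Li, R. Luo, and X. Zhou, Nowhere-zero 9-flows of signed graphs, arXiv:2611.27023.

\bibitem{JLPT} F. Jaeger, N. Linial, C. Payan, and M. Tarsi, Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties, \emph{J. Combin. Theory Ser. B} 56 (1992), 165--182.

\bibitem{Nurse} K. Nurse, Bouchet's conjecture for cyclically 5-edge-connected, cubic signed graphs, arXiv:2601.05692.

\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Seymour} P. D. Seymour, Nowhere-zero 6-flows, \emph{J. Combin. Theory Ser. B} 30 (1981), 130--135.

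\bibitem{Tutte} W. T. Tutte, A contribution to the theory of chromatic polynomials, \emph{Canad. J. Math.} 6 (1954), 80--91.

\end{thebibliography}

\end{document}
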